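\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\p}{\mathfrak p}
\newcommand{\hh}{\mathsf h}
\newcommand{\G}{\mathcal G}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\title{Uniform bounds for abelian points in polynomial dynamics}
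\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two uniform results on abelian points of polynomials over a number field $K$. First, we show that the non-abelianity predicted by Andrews and Petsche occurs at a bounded level. If $\phi\in K[x]$ has degree $d\ge2$ and is not conjugate to a power or a Chebyshev map, and $\alpha\in K$, then the Galois group of $\phi^N-\alpha$ is non-abelian for an $N$ that depends only on $d$, $[K:\Q]$ and the number of bad primes of $(\phi,\alpha)$. Second, for unicritical polynomials $x^d+c$, and in particular for all quadratic polynomials, we bound the number of preperiodic points in the maximal abelian extension of $K$ in terms of the same data, again with the exception of power and Chebyshev maps. Both proofs rest on new forms of Runge's method.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $\phi\in K[x]$ have degree $d\ge2$. Call an algebraic number \emph{abelian} if it lies in the maximal abelian extension $K^{\ab}$ of $K$. It is now known that, with the obvious exceptions, $\phi$ has finitely many abelian preperiodic points, and finitely many abelian points in each backward orbit. How do these statements depend on $\phi$? Can a backward orbit remain abelian for arbitrarily many steps, and can there be arbitrarily many abelian preperiodic points?

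\begin{definition}
The polynomial $\phi$ is \emph{special} if it is $\overline K$-conjugate to $x^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. A prime $\p$ of $K$ is \emph{bad} for a pair $(\phi,\alpha)$, with $\alpha\in K$, unless $\alpha$ and the coefficients of $\phi$ are $\p$-integral and the leading coefficient is a $\p$-unit.
\end{definition}

Dvornicich and Zannier~\cite{DZ} proved that a non-special polynomial has finitely many preperiodic points in the cyclotomic closure of $K$. Andrews and Petsche~\cite{AP} conjectured a classification of the abelian backward orbits, in which only special polynomials occur. Ferraguti, Ostafe and Zannier~\cite{FOZ} established this over $\Q$, and reduced it to post-critically finite maps in general. After further progress in~\cite{FP23,Loo}, the conjecture was proved by Ji, Song and Xie~\cite{JSX} and by Ferraguti and Pagano~\cite{FP}. We will use the following case of the main result of the latter paper.

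\begin{theorem}[{\cite[Theorem 1.1]{FP}}]\label{FP}
If $\phi\in K[x]$ is non-special, there is an $\varepsilon>0$ such that only finitely many points of $K^{\ab}$ have canonical height less than $\varepsilon$. In particular, every backward orbit contains finitely many abelian points.
\end{theorem}

These results concern one map at a time. For $K$-rational points much more is known: Call and Goldstine~\cite{CG} and Benedetto~\cite{Ben} bounded the number of preperiodic points in terms of the number of bad primes, and R.~Zhang~\cite{Zha} removed that dependence for $x^d+c$ with $d\ge4$ over a fixed $K$. The bounds of~\cite{CG,Ben} grow with the degree of the field, so they give nothing over $K^{\ab}$.

Our first result is a uniform version of the Andrews--Petsche conjecture. We write $G_n(\phi,\alpha)$ for the Galois group of the splitting field of $\phi^n-\alpha$ over $K$.

\begin{theoremA}\label{A}
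Let $d\ge2$, $D\ge1$ and $s\ge0$. There is an integer $N=N(d,D,s)$ with the following property. If $[K:\Q]\le D$, if $\phi\in K[x]$ is non-special of degree $d$, and if $\alpha\in K$ is such that $(\phi,\alpha)$ has at most $s$ bad primes, then $G_N(\phi,\alpha)$ is non-abelian.
\end{theoremA}

For instance, a single level works for all non-special monic polynomials of degree $d$ in $\Z[x]$ and all $\alpha\in\Z$. Special polynomials must be excluded even when $\alpha$ is not preperiodic, since $G_n(x^d,2^{d^n})$ is abelian for every $n$.

Our second result is a uniform boundedness theorem over the infinite extension $K^{\ab}$.

\begin{theoremA}\label{B}
Let $d\ge2$, $D\ge1$ and $s\ge0$. There is a constant $C=C(d,D,s)$ with the following property. If $[K:\Q]\le D$, if $c\in K$ is integral outside at most $s$ primes, and if $x^d+c$ is non-special, then $x^d+c$ has at most $C$ preperiodic points in $K^{\ab}$.
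\end{theoremA}

On completing the square, this applies to all non-special quadratic polynomials. To our knowledge it is new already for $x^2+c$ with $c\in\Z$. We do not remove the dependence on $s$; doing so in Theorem~\ref{B} would prove the uniform boundedness conjecture for quadratic polynomials. Nor do we obtain Theorem~\ref{B} for arbitrary polynomials (see Remark~\ref{limits}), and our constants are not explicit.

Theorem~\ref{FP} is used only for polynomials of bounded height. When the height is large, the congruences on which it rests are too weak to detect abelian points of small degree, and we turn to Runge's method. For Theorem~\ref{A} we need it on the subvarieties of the space of pairs $(\phi,\alpha)$, and for a whole tower of covers. Section~\ref{runge} provides a version which at level $n$ loses only a factor exponential in $n$. In Sections~\ref{monodromy} and~\ref{backward} we show that an abelian Galois group would force a doubly exponential loss.

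For Theorem~\ref{B}, proved in Section~\ref{preperiodic}, the period is unbounded and there is no fixed cover to work with. We first bound the degree of an abelian periodic point by a power of $h(c)$. We then show, by applying Runge's method to traces and using Hankel determinants, that points of such small degree behave like those of the generic polynomial $x^d+c$.

For earlier higher-dimensional versions of Runge's method see Levin~\cite{Lev}. The plan of playing a Runge bound against an independent estimate is that of Bilu and Parent~\cite{BP}. Degenerations along ultrafilters appear in~\cite{FG}. The use of Yamanoi's theorem to produce new ramified places follows~\cite{BT}. Proposition~\ref{degreebound} is a quantitative form, for periodic points, of the argument of~\cite{FP}.

\subsection*{Notation}
We write $\phi^n$ for the $n$-th iterate of $\phi$, and $\mu_n$ for the group of $n$-th roots of unity. A polynomial of degree $d$ is \emph{centred} if it has no term of degree $d-1$. The absolute logarithmic Weil height of a point of affine space is $h(\cdot)$. We often use Liouville's inequality: if $z\ne0$ has degree at most $D$ and $|\cdot|$ extends a standard absolute value of $\Q$, then $\bigl|\log|z|\bigr|\le Dh(z)$.

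\section{Runge's method over an ultraproduct}\label{runge}

Let $K_1,K_2,\dots$ be number fields of degree at most $D$, each with an absolute value $|\cdot|_i$ extending a standard one of $\Q$. Let $\mathbf K$ be their ultraproduct along a non-principal ultrafilter, to which all limits and the words ``almost all'' refer. Let $\xi=(\xi_1,\dots,\xi_r)\in\mathbf K^r$ be represented by points of heights $\hh_i$, with $\lim\hh_i=\infty$. Put $F_0=\Q(\xi)$, let $\kappa$ be its transcendence degree, and let $F$ be the algebraic closure of $F_0$ in $\mathbf K$.

\begin{definition}
An element $z\in\overline F$ has \emph{weight} at most $k$ if $zT^k$ is integral over the graded ring $\Q[T,\xi_1T,\dots,\xi_rT]$.
\end{definition}

Equivalently, $z$ is a root of some $X^e+b_1X^{e-1}+\dots+b_e$ in which $b_j$ is a polynomial in $\xi$ of degree at most $jk$. The property is preserved by sums and by conjugation over $F_0$, and weights add in products. Every element of $\overline F$ has finite weight after multiplication by a non-zero element of $\Q[\xi]$. The polynomials in $\xi$ of degree at most $k$ span a $\Q$-vector space of dimension at least $k^\kappa/\kappa!$. By the finiteness of normalization, the elements of $F_0$ of weight at most $k$ form a space of dimension $O(k^\kappa)$.

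If $z=(z_i)\in F$ has weight at most $k$, then $h(z_i)\le k\hh_i+O(1)$ for almost all $i$. Hence
\[
|z|=\lim|z_i|_i^{1/\hh_i}
\]
defines a non-archimedean absolute value on $F$, trivial on $\Q$. We extend it to $\overline F$. For $z$ of weight at most $k$ we have
\begin{equation}\label{liouville}
|z|\le e^{Dk}\ \text{ if }z\in\overline F,\qquad |z|\ge e^{-Dk}\ \text{ if }z\in F^\times.
\end{equation}

\begin{proposition}\label{rungeprop}
There is a constant $C$, depending only on $D$ and $\xi$, with the following property. Let $L\subset\overline F$ be a finite Galois extension of $F_0$ with group $\Gamma$, and put $H=\gal(L/L\cap F)$. Let $I$ be a finite non-empty $\Gamma$-set, and let $(z_j)_{j\in I}$ be elements of $L$ of weight at most $1$ with $\gamma z_j=z_{\gamma j}$ for $\gamma\in\Gamma$. Suppose that $I_+\subseteq I$ and $0<\eta\le1$ satisfy
\[
z_j\ne0\quad\text{and}\quad|z_{j'}|\le e^{-\eta}|z_j|\qquad(j\in I_+,\ j'\notin I_+).
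\]
If $P\le\Gamma$ is the stabilizer of $I_+$, then $|\Gamma|\le C\,(|I|/\eta)^\kappa\,|PH|$.
\end{proposition}

\begin{proof}
Put $F_1=L\cap F$ and $\Theta=\prod_{j\in I_+}z_j$. Then $|\gamma\Theta|\le e^{-\eta}|\Theta|$ for $\gamma\notin P$. Let $k$ be a large integer and $q=\lceil3Dk/\eta\rceil$. Implied constants in this proof may depend on $L$, but not on $k$.

Fix a basis $(u_l)$ of $L/F_1$ consisting of elements of finite weight. Expanding $\Theta^q$ in the dual basis, we see that some $\theta=\Tr_{L/F_1}(u_l\Theta^q)$ satisfies $|\theta|\gg|\Theta|^q$. It has weight at most $q|I|+O(1)$. If $\gamma\notin PH$ then $\gamma H$ is disjoint from $P$, and so
\begin{equation}\label{peak}
|\gamma\theta|\ll e^{-3Dk}|\theta|.
\end{equation}

Identify $\Gamma/H$ with the set of $F_0$-embeddings of $F_1$ in $L$. Put $W=PH/H$, $\ell=|W|$ and $\delta=[\Gamma:H]$. Choose a basis $e_1,\dots,e_\delta$ of $F_1/F_0$ of finite weight, numbered so that the matrix $(\gamma e_l)_{\gamma\in W,\,l\le\ell}$ is invertible. Consider the elements $z=\sum p_le_l$, where the $p_l$ are polynomials in $\xi$ of degree at most $k$. We claim that for large $k$ the $\Q$-linear map
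\[
z\longmapsto\bigl(\Tr_{F_1/F_0}(z\theta e_l)\bigr)_{l\le\ell}
\]
is injective. If $z$ lies in the kernel, then \eqref{liouville} and \eqref{peak} give
\[
\Bigl|\sum_{\gamma\in W}\gamma(z\theta)\,\gamma e_l\Bigr|=\Bigl|\sum_{\gamma\notin W}\gamma(z\theta e_l)\Bigr|\ll e^{-2Dk}|\theta|\qquad(l\le\ell).
\]
Inverting the matrix and looking at the identity embedding, we get $|z|\ll e^{-2Dk}$. Since $z\in F$ has weight at most $k+O(1)$, it vanishes by \eqref{liouville}.

The source of the map has dimension at least $\delta k^\kappa/\kappa!$. For large $k$ the traces are elements of $F_0$ of weight at most $5Dk|I|/\eta$. Comparing dimensions gives $\delta\le C(|I|/\eta)^\kappa\ell$, with $C$ depending only on $D$ and $\xi$.
\end{proof}

\section{Abelian subgroups of iterated monodromy groups}\label{monodromy}

In this section $\phi\in\C[x]$ is non-special of degree $d$. Let $\G_n$ be the Galois group of $\phi^n-t$ over $\C(t)$. The group $\G=\varprojlim\G_n$ acts on the tree whose $n$-th level consists of the roots of $\phi^n-t$. Write $T_u$ for the subtree above a vertex $u$. Since $\C(u)$ is a rational function field, the stabilizer of $u$ acts on $T_u$ as $\G$ acts on the whole tree. A generator $\sigma$ of inertia at infinity acts on each level as a single cycle.

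We say that an element is \emph{supported on} a set $\Sigma$ of vertices of level $m$ if it fixes $T_u$ pointwise for every $u\notin\Sigma$ of that level.

\begin{lemma}\label{smallsupport}
There are $\theta<1$ and positive integers $k,b$ such that for every large $m$ there exist $\rho_m\in\G$ and a set $\Sigma_m$ of vertices of level $m$ with the following properties.
\begin{enumerate}
\item $\rho_m$ is trivial on level $m$, non-trivial on level $m+k$, and supported on $\Sigma_m$.
\item $|\Sigma_m|\le(\theta d)^m$.
\item If a subgroup of $\langle\sigma\rangle$ has an orbit of size at least $b$ on level $m$, then $\Sigma_m$ contains less than half of that orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some critical point $c$ has infinite orbit. For each critical point $c'$, the difference $j-j'$ is the same in all relations $\phi^j(c')=\phi^{j'}(c)$. Let $k\ge1$ exceed the absolute values of these differences, and let $\rho_m$ generate an inertia group above $t_m=\phi^{m+k}(c)$. The point $t_m$ is a critical value of $\phi^{m+k}$ but not of $\phi^m$. The vertices of level $m$ correspond to the points of $\phi^{-m}(t_m)$, and $\rho_m$ is supported on those lying in the forward orbit of a critical point. There is at most one of these for each critical point. So $|\Sigma_m|\le d-1$, and all the assertions follow.

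Now let $\phi$ be post-critically finite and monic, with finite post-critical set $\mathcal P\subset\C$. We use standard facts from~\cite{DH,Mil}. The group $\G$ is the closure of the image of $\pi_1(\C\setminus\mathcal P,t_0)$. We take $t_0$ on the external ray of angle $0$, and represent $\sigma$ by the equipotential through $t_0$. External angles identify level $m$ with $d^{-m}\Z/\Z$, on which $\sigma$ adds $d^{-m}$.

Fix finitely many loops generating the fundamental group. For one of them, say $\tau$, the commutator $\rho_m=[\tau,\sigma^{d^m}]$ is non-trivial on level $m+2$. Otherwise, restricting to a subtree $T_u$, we would find a central $d^2$-cycle in $\G_2$. Then $\G_2$ would be cyclic, $\phi^2$ would have a single critical point in $\C$, and $\phi$ would be conjugate to $x^d$.

Let $\mathcal T\supseteq\mathcal P$ be the Hubbard tree, a finite tree in the filled Julia set with $\phi(\mathcal T)\subseteq\mathcal T$. Let $\Sigma_m$ be the set of vertices $u$ such that the lift of $\tau$ under $\phi^m$ starting at $u$ meets $\mathcal T$. The lift of $\rho_m$ at $u$ consists of this path and of an equipotential, each run once in both directions. If $u\notin\Sigma_m$, it is a loop in $\C\setminus\mathcal T$ of winding number zero. It is then null-homotopic in $\C\setminus\mathcal P$, which proves (1) with $k=2$.

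The Julia set is not contained in $\mathcal T$. Otherwise it would be a totally invariant finite tree. Preimages of branch points are branch points, so it would be an arc, say with end points $\pm2$. Then $(\phi(x)^2-4)/(x^2-4)$ would be the square of a polynomial, which means $\phi=\pm T_d$.

As the Julia set is locally connected, there are therefore $\eta>0$ and a finite word $\varpi$ such that all rays whose angles begin with $\varpi$ in base $d$ stay at distance more than $\eta$ from $\mathcal T$. There is also $j_0$ such that all lifts of our loops under $\phi^j$, $j\ge j_0$, have diameter less than $\eta$. If the lift of $\tau$ at $u$ meets $\mathcal T$, so do its forward images. Hence, for $u\in\Sigma_m$, the word $\varpi$ does not occur in the first $m-j_0$ digits of the angle of $u$. Cutting these digits into blocks gives (2). It also shows that for large $m$ the set $\Sigma_m$ lies in a fixed finite union of intervals of total length less than $1/4$, which gives (3).
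\end{proof}

\begin{proposition}\label{index}
Let $\iota_n$ be the least index of an abelian subgroup of $\G_n$. Then $n^{-1}\log\iota_n$ is unbounded.
\end{proposition}

\begin{proof}
Let $m$ be large, put $m'=m+k+b$ and $n=m'+k$, and cut the tree off at level $n$. Let $M$ be the normal closure of $\rho_m$ in the pointwise stabilizer of level $m$ in $\G_n$. Its elements are supported on $\Sigma_m$. Choose $u\in\Sigma_m$ such that $\rho_m$ moves a vertex of level $m+k$ in $T_u$. We claim that the image of $M$ in the automorphism group of $T_u$ is non-abelian.

The element $\sigma^{d^m}$ normalizes $M$, and identifies the vertices of level $m+j$ in $T_u$ with $\Z/d^j\Z$. So the $M$-orbits there are the residue classes modulo a divisor $\delta_j$ of $d^j$. We have $\delta_k=\gcd(\delta_{k+b},d^k)\ne d^k$. Looking at a prime dividing $d^k/\delta_k$, we see that the $M$-orbits on level $m'$ of $T_u$ have size at least $2^b\ge b$.

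Conjugating $\rho_{m'}$ by a power of $\sigma$, we obtain an element $\rho'$ that is non-trivial on $T_u$ and is supported on a set $\Sigma'$ containing less than half of each of these orbits. For $g\in M$, the commutator $[g,\rho']$ lies in $M$ and is supported on $\Sigma'\cup g\Sigma'$. It is thus trivial above some vertex in each orbit. If $M$ acted on $T_u$ through an abelian group, the commutator would be trivial on all of $T_u$. The set of vertices of level $m'$ in $T_u$ above which $\rho'$ is non-trivial would then be $M$-stable, non-empty and contained in $\Sigma'$. This is impossible, and the claim follows.

By transitivity there are $g_1,\dots,g_r\in\G_n$, with $r\ge\theta^{-m}$, such that $g_ju\notin g_l\Sigma_m$ for $l<j$. Let $M_j$ be generated by the groups $g_lMg_l^{-1}$ with $l\le j$, and put $M_0=1$. Restriction to $T_{g_ju}$ is a homomorphism on $M_j$ that kills $M_{j-1}$ and has non-abelian image. Hence for every abelian $A\le\G_n$ we have
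\[
[M_j:M_j\cap A]\ge2\,[M_{j-1}:M_{j-1}\cap A].
\]
So $\iota_n\ge2^r$, while $n=m+O(1)$.
\end{proof}

\section{Abelian backward orbits}\label{backward}

In this section we prove Theorem~\ref{A}. The first lemma will take care of pairs of bounded height.

\begin{lemma}\label{bounded}
Let $K_0$ be a number field, let $\phi\in K_0[x]$ be non-special, and let $\beta\in K_0$. Only finitely many points of the backward orbit of $\beta$ are abelian over some extension of $K_0$ of degree at most $D$.
\end{lemma}

\begin{proof}
For such a point $y$, the Galois group of the normal closure of $K_0(y)/K_0$ has an abelian subgroup of index at most $D!$. This property passes from $y$ to $\phi(y)$. If there were infinitely many such points, K\"onig's lemma would give distinct points $y_j$ having it, with $\phi(y_{j+1})=y_j$. By compactness they would all be abelian over a single finite extension of $K_0$, contradicting Theorem~\ref{FP}.
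\end{proof}

The second lemma describes polynomials of bad reduction in residue characteristic zero. For the facts on discs that we use, see~\cite{BenBook}.

\begin{lemma}\label{discs}
Let $\phi$ be a monic centred polynomial of degree $d$ over an algebraically closed field with a non-archimedean absolute value that is trivial on $\Q$. Suppose that some coefficient has absolute value greater than $1$.
\begin{enumerate}
\item Some critical point $c$ satisfies $\log|\phi^n(c)|\gg d^n$ for large $n$.
\item Given $\alpha$ and $\delta,\varepsilon>0$, there is $J$ such that for all large $n$, all but $\delta d^n$ of the roots of $\phi^n-\alpha$ lie in a union of $d^J$ discs of radius at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R>1$ be the largest absolute value of a root of $\phi$, and let $B_0=\{|z|\le R\}$. Outside $B_0$ we have $|\phi(z)|=|z|^d$. The set $\phi^{-1}(B_0)\subseteq B_0$ is a finite disjoint union of discs, each mapped onto $B_0$. If there were only one, it would have radius $R^{1/d}$ and would contain the roots of $\phi$ and their mean $0$, which is absurd. So each of the discs has degree at most $d-1$ and radius at most $\lambda R$, for some $\lambda<1$. A disc of degree $e$ contains $e-1$ critical points, counted with multiplicity. Hence some critical point lies outside $\phi^{-1}(B_0)$, proving (1).

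For (2), let $n$ be large in terms of $J$, and let $y$ be a uniformly random root of $\phi^n-\alpha$. For $j\le J$, let $B_j(y)$ be the disc of $\phi^{-j}(B_0)$ that contains $y$. A given disc of $\phi^{-l}(B_0)$ has degree at most $(d-1)^l$, so it contains $\phi^{j-l}(y)$ with probability at most $(1-1/d)^l$. Choose $j_0$ with $(d-1)\sum_{l>j_0}(1-1/d)^l\le\delta/2$. For each $j<J$, with probability at least $1-\delta/2$, none of the discs $B_l(\phi^{j-l}(y))$ with $j_0<l\le j$ contains a critical point. Then $\phi^j$ has degree at most $d^{j_0}$ on $B_j(y)$, so the radius of $B_{j+1}(y)$ is at most $\lambda^{1/d^{j_0}}$ times that of $B_j(y)$. By Markov's inequality, with probability at least $1-\delta$ this happens for at least half of the $j<J$. The radius of $B_J(y)$ is then at most $R\lambda^{J/(2d^{j_0})}$, which is less than $\varepsilon$ for large $J$.
\end{proof}

\subsection{Passing to the limit}
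Suppose that Theorem~\ref{A} fails. Then there are triples $(K_i,\phi_i,\alpha_i)$ as in its statement with $G_i(\phi_i,\alpha_i)$ abelian. At the cost of increasing $D$ and $s$, we may replace the $K_i$ by extensions of bounded degree and assume that the $\phi_i$ are monic and centred. Over the ultraproduct $\mathbf K$ we obtain a polynomial $\phi=x^d+a_{d-2}x^{d-2}+\dots+a_0$ and a point $\alpha$.

There are finitely many monic centred special polynomials of degree $d$, so $\phi$ is non-special. The backward orbit of $\alpha$ is therefore infinite, and it meets the forward orbits of the critical points in a finite set. Replacing $\alpha$ by an iterated preimage, and enlarging the $K_i$ again, we may assume that $\alpha$ lies in none of these forward orbits. It is still true that for each $n$ the group $G_n(\phi_i,\alpha_i)$ is abelian for almost all $i$.

Put $\xi=(a_0,\dots,a_{d-2},\alpha)$, and use the notation of Section~\ref{runge}. If $\lim\hh_i$ were finite, then by Northcott's theorem almost all pairs $(\phi_i,\alpha_i)$ would coincide, contradicting Lemma~\ref{bounded}. So $\lim\hh_i=\infty$. Let $\hh_i'$ be the height of the tuple of coefficients of $\phi_i$. At most $s+D$ places of $K_i$ contribute to $\hh_i$, and we can therefore choose the $|\cdot|_i$ so that one of the following holds.
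\begin{enumerate}
\item[(I)] $\lim\hh_i'/\hh_i=0$, and $|a_j|\le1<|\alpha|$ for all $j$.
\item[(II)] $\lim\hh_i'/\hh_i>0$, and $|a_j|>1$ for some $j$.
\end{enumerate}

The set $V_n=\phi^{-n}(\alpha)\subset\overline F$ consists of $d^n$ elements of weight at most $1$. By \L o\'s's theorem, $\phi^n-\alpha$ has abelian Galois group over $\mathbf K$. Since $F$ is algebraically closed in $\mathbf K$, the extension $F(V_n)/F$ is abelian for every $n$.

\subsection{Case (I)}
Here $\alpha$ is transcendental over $\Q(a_0,\dots,a_{d-2})$, since otherwise $h(\alpha_i)=O(\hh_i'+1)$. Take $L=F_0(V_n,\mu_{d^n})$. The group $H$ of Proposition~\ref{rungeprop} is abelian.

Choose $w$ with $w^{d^n}=\alpha$. The coefficients of $\alpha^{-1}(\phi^n(wX)-\alpha)$ differ from those of $X^{d^n}-1$ by at most $1/|w|$. So there is a bijection $y\mapsto\zeta_y$ from $V_n$ to $\mu_{d^n}$ with $|y-\zeta_yw|\le1$. It follows that $|y-\zeta y'|\le1$ if $\zeta=\zeta_y/\zeta_{y'}$, and that $|y-\zeta y'|=|w|$ for every other $\zeta\in\mu_{d^n}$.

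Apply Proposition~\ref{rungeprop} to the elements $y-\zeta y'$, indexed by $I=V_n\times V_n\times\mu_{d^n}$. We let $I_+$ correspond to those of absolute value $|w|$, and take $\eta=\min(1,\log|w|)\gg d^{-n}$. An element $\gamma\in P$ satisfies $\zeta_{\gamma y}/\zeta_{\gamma y'}=\gamma(\zeta_y/\zeta_{y'})$. It is thus determined by its action on $\mu_{d^n}$ and on one point of $V_n$, so $|P|\le d^{2n}$. We conclude that $[\Gamma:H]\le e^{O(n)}$.

As $\alpha$ is transcendental over the field of coefficients, $\Gamma$ contains the group $\G_n$ of Section~\ref{monodromy}, formed after embedding that field in $\C$. Then $\G_n\cap H$ is abelian of index $e^{O(n)}$ in $\G_n$, contradicting Proposition~\ref{index}.

\subsection{Case (II)}
Now take $L=F_0(V_n)$, with groups $\Gamma$ and $H$ as before; again $H$ is abelian. We first find many elements of $\Gamma$ that move few points.

\begin{lemma}\label{inertia}
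There are constants $B,C_0$ and infinitely many $n$ for which $\Gamma$ carries a conjugation-invariant probability measure with the following properties. A random element moves at least one and at most $B$ points of $V_n$, and each point is moved with probability at most $C_0d^{-n}$.
\end{lemma}

\begin{proof}
Some $a_j$ is transcendental, as $|a_j|>1$. Complete it to a transcendence basis of $F_0$, and let $k$ be the algebraic closure of the field generated by the other basis elements. Let $\mathbb F$ be generated over $kF_0$ by $V_3$ and the critical points of $\phi$. It is a function field of one variable over $k$. Lemma~\ref{discs}(1), applied at a pole of $a_j$, gives a critical point $c$ with $\deg\phi^N(c)\gg d^N$ for large $N$.

We use Yamanoi's theorem~\cite{Yam}: for fixed distinct $\beta_1,\dots,\beta_q\in\mathbb F$, fixed $\epsilon>0$, and any other $z\in\mathbb F$, the numbers of distinct zeros of the functions $z-\beta_l$ add up to at least $(q-2-\epsilon)\deg z-O(1)$. With multiplicities they add up to at most $q\deg z+O(1)$. So these functions have at least $(q-6)\deg z-O(1)$ simple zeros in all. Take for the $\beta_l$ the $q=d^3\ge8$ points of $V_3$, and take $z=\phi^{N-3}(c)$. Then $\phi^N(c)-\alpha=\prod(z-\beta_l)$ has $\gg d^N$ simple zeros at which $\xi$ is regular.

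Discard those that are zeros of $\phi^l(c')-\alpha$ for some critical point $c'$ and some $1\le l\le N-k_0$. There are $O(d^{N-k_0})$ of these, so for a suitable constant $k_0$ there remain $\gg d^N$ places.

Let $\p$ be one of them. It is unramified in $\mathbb F(V_{N-k_0})$. It ramifies in $\mathbb F(V_N)$, by the Newton polygon of $\phi^N(c+X)-\alpha$, whose constant term has valuation $1$ and whose linear term vanishes. Let $n\in(N-k_0,N]$ be the first level at which it ramifies. By the pigeonhole principle we may keep $\gg d^n$ places with the same $n$. For each, let $\tau_\p\in\Gamma$ generate an inertia group above $\p$.

If $\tau_\p$ moves $y\in V_n$, then $y$ and $\tau_\p y$ have the same reduction and the same image under $\phi$. So $y$ reduces to a critical point. The number of points of $V_n$ with this reduction is the local degree there of the reduction of $\phi^n$. By the choice of $\p$, the reduction of $\phi^l(y)$ is not critical for $k_0\le l<n$. Hence the local degree is at most $d^{k_0}$, and $\tau_\p$ moves at most $B=d^{k_0+1}$ points.

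If $\tau_\p$ moves a point of a $\Gamma$-orbit $O\subseteq V_n$, then $\p$ is a zero of the non-zero function $\prod_{y\in O}\phi'(y)\in\mathbb F$, which has degree $O(|O|)$. Now choose $\p$ uniformly, and then a uniformly random conjugate of $\tau_\p$. A given point of $O$ is moved with probability $\ll(|O|/d^n)(B/|O|)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Let $n$ be large and as in Lemma~\ref{inertia}. Put $\varepsilon=e^{-8D}$. For distinct $y,y'\in V_n$, apply \eqref{liouville} to $\prod_{h\in H}h(y-y')\in F^\times$ and to its factors. This gives
\begin{equation}\label{quarter}
|hy-hy'|\le\varepsilon\quad\text{for at most a quarter of the }h\in H.
\end{equation}
The same then holds with $\Gamma$ in place of $H$. As $H$ is abelian, \eqref{quarter} also shows that if $h\in H$ acts non-trivially on an $H$-orbit $O$, then $|hy-y|\le\varepsilon$ for at most a quarter of the $y\in O$.

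Fix $\delta=1/(48C_0)$. Apply Lemma~\ref{discs}(2) with a radius smaller than both $\varepsilon/e$ and $e^{-2D(20B)^2}$, and let $J$ be the resulting integer. Put $\eta=d^{-2n}$. By the pigeonhole principle there is $\rho\in[\varepsilon/e,\varepsilon]$ such that no distance between points of $V_n$ lies in $(\rho,\rho e^\eta)$. Give a separate colour to each closed disc of radius $\rho$ that contains at least $\delta d^{n-J}$ points of $V_n$. Let $\pi(y)$ be the colour of the disc containing $y\in V_n$, with $\pi(y)=0$ if it has none. There are at most $d^J/\delta$ colours, and at most $2\delta d^n$ uncoloured points.

Let $P_0=\{\gamma\in\Gamma:\pi\circ\gamma=\pi\}$. Apply Proposition~\ref{rungeprop} to the differences $y-y'$, with $I_+$ the set of pairs at distance greater than $\rho$. The group $P$ permutes the colours, so $P\cap P_0$ has bounded index in $P$. We obtain
\begin{equation}\label{upper}
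|\Gamma|\le e^{O(n)}|P_0H|.
\end{equation}
We now prove a much larger lower bound.

Call an $H$-orbit \emph{good} if it has at least $20B$ points, of which at most a quarter are uncoloured. Suppose that $y\ne y'$ lie in orbits with fewer than $20B$ points. Then $y-y'$ has degree less than $(20B)^2$ over $F$, and taking its norm gives $|y-y'|\ge e^{-2D(20B)^2}$. So each of the $d^J$ discs of Lemma~\ref{discs} contains at most one point of such an orbit. In total, at most
\[
2\delta d^n+8\delta d^n+(\delta d^n+d^J)\le12\delta d^n
\]
points are uncoloured or lie in an orbit that is not good.

Call $\tau\in\Gamma$ \emph{useful} if it moves at most $B$ points, all coloured and lying in good orbits, and if $|\tau y-y|>\varepsilon$ for some $y$. For the measure of Lemma~\ref{inertia}, the first condition fails with probability at most $12\delta C_0=1/4$. The second fails with probability at most $1/4$, by \eqref{quarter} for $\Gamma$ and conjugation invariance. So $\tau$ is useful with probability at least $1/2$.

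Choose a maximal family $\tau_1,\dots,\tau_r$ of useful elements with disjoint supports, such that the union $U$ of the supports contains at most a tenth of each $H$-orbit. By maximality, every useful element moves either a point of $U$, or a point of a good orbit $O$ with $|U\cap O|>|O|/10-B\ge|O|/20$. There are at most $21Br$ such points. Hence $1/2\le21BrC_0d^{-n}$, that is, $r\gg d^n$.

For $A\subseteq\{1,\dots,r\}$ put $\pi_A=\pi\circ\prod_{j\in A}\tau_j$. These $2^r$ colourings are distinct, and agree with $\pi$ outside $U$. Suppose that $\pi_A\circ h=\pi_{A'}$ with $h\in H$. On a good orbit, $\pi(hy)=\pi(y)\ne0$ for a proportion at least $8/10-1/4$ of the points $y$, and these satisfy $|hy-y|\le\varepsilon$. So $h$ is trivial on every good orbit. As $U$ lies in the good orbits, it follows that $A=A'$ and $\pi\circ h=\pi$.

Thus the $\pi_A$ lie in distinct $H$-orbits, each at least as large as the $H$-orbit of $\pi$. All of these lie in the $\Gamma$-orbit of $\pi$. Therefore $|\Gamma|\ge2^r|P_0H|$ with $r\gg d^n$, contradicting \eqref{upper}.
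\end{proof}

\section{Abelian preperiodic points of unicritical polynomials}\label{preperiodic}

Let $K$ and $\phi=x^d+c$ be as in Theorem~\ref{B}, and put $\hh=1+h(c)$. Constants now depend only on $d$, $D$ and $s$. If $i=\sum e_jd^j$ is the expansion of $i\ge0$ in base $d$, put
\[
\psi_i(X)=\prod_j\phi^j(X)^{e_j}.
\]
This polynomial is monic of degree $i$, and $\psi_{di}=\psi_i\circ\phi$. A preperiodic point $y$ satisfies $|y|_v\le\max(1,|c|_v)^{1/d}$ at finite places, and twice this bound at infinite ones. Consequently, a determinant of size $M$ whose entries are numbers $\psi_i(y)$ or $\psi_i(y)\psi_j(y')$, with $i,j\le k$ and $y,y'$ preperiodic, has height
\begin{equation}\label{detheight}
O\bigl(M(\hh\log2k+\log M)\bigr).
\end{equation}

\subsection{A bound for the degree}
We recall a congruence of Amoroso and Zannier.

\begin{lemma}[{\cite[Section 2]{AZ}}]\label{AZ}
Let $L/K$ be a finite abelian extension and $\p$ a prime of $K$ of norm $q$. Put $\Delta=Y-X^q$ if $\p$ is unramified in $L$, and $\Delta=Y^q-X^q$ otherwise. There is $\sigma\in\gal(L/K)$, non-trivial in the ramified case, such that $\Delta(y,\sigma y)\equiv0\bmod\p$ for all $y\in L$ that are integral above $\p$.
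\end{lemma}

\begin{proposition}\label{degreebound}
If $x\in K^{\ab}$ is periodic for $\phi$, then $\delta=[K(x):K]\ll\hh^3$.
\end{proposition}

\begin{proof}
Choose a rational prime $p\ll1$, not dividing $d$, above which $c$ is integral. Apply Lemma~\ref{AZ} to $K(x)$ and a prime $\p\mid p$. Let $\Sigma$ be the set of pairs $(y,\sigma y)$, where $y$ runs over the conjugates of the points in the cycle of $x$. It is stable under $\Phi=(\phi,\phi)$, and is a union of Galois orbits of size $\delta$.

Suppose that the $k^2$ polynomials $\psi_i(X)\psi_j(Y)$, $i,j<k$, are linearly independent on $\Sigma$. Evaluating them at suitable points of $\Sigma$ gives a non-zero determinant. They form a basis of the lattice of $\p$-integral polynomials of degree less than $k$ in each variable. The polynomials $X^i\Delta^e$ with $i<k/2$ and $e<k/(2q)$ are part of another basis, since they have distinct monic leading terms when $Y$ is ordered first. So for large $k$ the determinant is divisible by a power of $\p$ with exponent $\gg k^3$. By \eqref{detheight}, $k\ll\hh\log2k$.

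Hence for some $k\ll\hh\log2\hh$ the set $\Sigma$ lies on a plane curve over $K$ of degree less than $2k$. Let $C_1,C_2,\dots$ be its geometric components. By B\'ezout's theorem, at most $4dk^2$ points lie in an intersection $C_i\cap\Phi^{-1}(C_j)$ with $\Phi(C_i)\ne C_j$. These points form a Galois-stable set. We may assume that $\delta>4dk^2$, so that none of them is in $\Sigma$. Then $\Phi$ maps every component that meets $\Sigma$ onto another such component, and some periodic component contains a point $(y,\sigma y)$ of $\Sigma$. It is not a horizontal or vertical line, as it has fewer than $\delta$ conjugates.

By Medvedev and Scanlon~\cite[Theorem 6.24]{MS}, and since $\phi$ is non-special, this component is $Y=g(X)$ or $X=g(Y)$ for a polynomial $g$ that commutes with an iterate $\phi^l$. If $g$ is linear, then $g=\zeta X$ because $\phi^l$ is centred. Comparing the coefficients of $X^{d^l}$ and $X^{d^l-d}$ gives $\zeta=1$. Otherwise $g$ and $\phi$ have a common iterate, by Ritt's theorem~\cite{Rit}. Then $\deg g$ is prime to $p$, and at every place above $p$ the filled Julia set of $g$ is the unit disc. So $g$ has integral coefficients and unit leading coefficient at these places.

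In the ramified case $g\ne X$, because $y$ generates $K(x)$ and $\sigma\ne1$. In all cases, therefore, $\Delta(X,g(X))$ and $\Delta(g(X),X)$ are non-constant, with integral coefficients and unit leading coefficient above $p$. Take the one that corresponds to our component, and let $\Psi\in K[X]$ be its product over the conjugates of $g$. Then $\deg\Psi\le2qk$, and $\Psi(z)\equiv0\bmod\p$ for all conjugates $z$ of $y$.

The Vandermonde determinant $\det(\psi_i(z))_{i<\delta,\,z}$ is non-zero. Using the basis $X^i\Psi^e$, we see that it is divisible by $\p$ to the power $\sum_{i<\delta}\lfloor i/\deg\Psi\rfloor$. By \eqref{detheight}, $\delta\ll k\hh\log2\delta$, and the claim follows.
\end{proof}

\subsection{Runge's method for traces}
From now on $\hh$ is large. Choose $t_0$ with $t_0^d=-c$, and put $K'=K(t_0,\mu_d)$. At most $s+D$ places contribute to $h(c)$, so there is a place $v$ of $\overline K$ with $\log|t_0|_v\gg\hh$.

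Let $t$ be an indeterminate, $u=1/t$, and $f=X^d-t^d$. We work in the field of Puiseux series in $u$ over $\overline\Q$, with valuation $\ord$. From now on the $\psi_i$ are formed with $f$ in place of $\phi$.

Let $S$ be the shift on eventually periodic sequences $\omega=(\omega_0,\omega_1,\dots)$ in $\mu_d$. The equations
\[
W_\omega=\omega_0\,(1+u^{d-1}W_{S\omega})^{1/d}
\]
determine power series $W_\omega$, and the series $X_\omega=tW_\omega$ satisfy $f(X_\omega)=X_{S\omega}$. Solving by iteration shows that $W_\omega(d^2u)$ has coefficients in $\Z[\mu_d]$, and that in every complex embedding $W_\omega$ is bounded by $2$ on $|u|\le1/4$. Hence the $X_\omega$ converge $v$-adically at $t=t_0$. Their values are distinct, since $W_\omega$ is closer there to $\omega_0$ than to any other element of $\mu_d$. By counting, the $X_\omega$ are all the preperiodic points of $f$, and their values are all those of $\phi$. We call $X_\omega$ the \emph{lift} of its value.

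\begin{definition}
A series is \emph{admissible of weight $w$ and length $\ell$} if its value at $t_0$ lies in $K'$, and it is a polynomial in $t$ and finitely many $X_\omega$, of degree at most $w$, with integer coefficients whose absolute values add up to at most $\ell$.
\end{definition}

The examples to keep in mind are sums over the lifts of a Galois orbit, whose values are traces.

\begin{lemma}\label{gap}
There is an integer $C_1$ with the following property. Let $A$ be admissible of weight $1\le w\le\hh^{1/3}$ and length $e^{\sqrt\hh}$. If $\ord A>C_1w$, then $A(t_0)=0$ and $\ord A\ge\sqrt\hh$.
\end{lemma}

\begin{proof}
Write $u^wA=\sum_{k\ge k_0}b_ku^k$ with $b_{k_0}\ne0$. The numbers $d^{2k}b_k$ lie in $\Z[\mu_d]$, and all conjugates of $b_k$ are bounded by $e^{\sqrt\hh}2^w4^k$. So $\bigl|\log|b_k|_v\bigr|\ll\sqrt\hh+k$ whenever $b_k\ne0$. The value of $u^wA$ at $t_0$ lies in $K'$ and has height $O(w\hh)$, and its $v$-adic absolute value is at most $e^{O(\sqrt\hh+k_0)}|t_0|_v^{-k_0}$. If $C_1$ is large, it vanishes by Liouville's inequality. If we had $k_0\le2\sqrt\hh$, the first term of the series would dominate the sum of the others, and the value would not vanish.
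\end{proof}

In the rest of the section $w$ is a positive integer with $w=O(\log\hh)$, and $\hh$ is large in terms of the implied constant. It is important that the constant $a$ in the next lemma does not depend on that implied constant.

\begin{lemma}\label{approx}
There is an integer $a$ with the following property. For any set of admissible series of weight $w$ and length $e^w$, there are an extension $E/\overline\Q(t)$ of degree at most $a$ and elements $\widetilde A\in E$, one for each series $A$ in the set, such that $\ord(A-\widetilde A)\ge\hh^{1/3}$. The poles of all the $\widetilde A$ are bounded by a common divisor of degree $O(w^2)$.
\end{lemma}

\begin{proof}
Put $a=3d(C_1+1)$, and first consider one admissible series $A$ of weight $w$ and length $e^{O(w)}$. We look for a non-zero $R\in\Z[t,Z]$, of degree at most $aw$ in $t$ and $a$ in $Z$, such that $\ord R(t,A)>2C_1aw$. There are more than $a^2w$ unknowns and at most $d(2aw(C_1+1)+1)$ linear equations over $\Q$. By Cramer's rule there is a solution with coefficients bounded by $e^{O(w^2)}$. Lemma~\ref{gap} gives $\ord R(t,A)\ge\sqrt\hh$. So some root $A^*$ of $R(t,Z)$ satisfies $\ord(A-A^*)\ge\sqrt\hh/a$. It has degree at most $a$ and height $O(w)$ over $\overline\Q(t)$.

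Now choose $A_1,\dots,A_r$ in the given set, with $r=O(w)$, whose truncations modulo $u^{C_1w+1}$ form a basis for the $\Q$-span of all the truncations. For each $A$ in the set we find integers $n_0\ne0,n_1,\dots,n_r$, bounded by $e^{O(w^2)}$, such that $n_0A-\sum n_jA_j$ has order greater than $C_1w$. By Lemma~\ref{gap} it has order at least $\sqrt\hh$. Put $\widetilde A=\sum(n_j/n_0)A_j^*$.

It remains to show that $E=\overline\Q(t,A_1^*,\dots,A_r^*)$ has degree at most $a$. If not, then at most $a$ of the $A_j^*$ already generate a field of degree greater than $a$. This field has a primitive element $\sum m_jA_j^*$ with bounded integers $m_j$. Its difference with $(\sum m_jA_j)^*$ has bounded degree, height $O(w)$ and order at least $\sqrt\hh/a$. So the difference is zero, a contradiction.
\end{proof}

For a polynomial $g$ with Puiseux coefficients, put $\|g\|=\sup_\omega(-\ord g(X_\omega))$. Then
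\begin{equation}\label{coeff}
\text{the coefficients of $g$ in the basis $(\psi_i)$ have order at least $-\|g\|$.}
\end{equation}
Indeed, write $g=\sum_{j<d}X^jg_j(f(X))$. The set of all $X_\omega$ is stable under $\mu_d$, is mapped onto itself by $f$, and consists of series of order $-1$. Averaging over $\mu_d$ gives $\|g_j\|\le\|g\|$, and \eqref{coeff} follows by induction on the degree.

We also need the Galois theory of $f$ over $\overline\Q(t^d)$. The points of exact period $n$, of which there are at least $d^n/2$, have as Galois group the group of all their permutations commuting with $f$~\cite{Bou,Mor}. For $m\ge1$, the points of eventual period $n$ and preperiod at most $m$ have as Galois group the group of all permutations commuting with $f$ and with multiplication by $\mu_d$~\cite{Gao}.

\begin{proposition}\label{period}
Let $x$ have exact period $n$ for $\phi$ and degree $\delta\ll\hh^3$ over $K$. Then $d^n\le4ad\delta$.
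\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of lifts of the conjugates of $x$. For $k\in\Z/n\Z$ put $m_k(g)=\sum_{Y\in\mathcal X}g(f^k(Y))$, and let $N=20ad\delta$. The series $m_k(\psi_i)$ with $i<N$ are admissible of weight $w$ and length $e^w$, for some $w=O(\log\hh)$. Using Lemma~\ref{approx}, define linear forms $\lambda_k$ on polynomials of degree less than $N$ by $\lambda_k(\psi_i)=\widetilde{m_k(\psi_i)}$.

Consider the matrix $(\lambda_k(\psi_i\psi_j))$ with $i<2\delta$ and $j<N/2$. By \eqref{coeff}, its entries have poles bounded by a common divisor of degree $O(w^2)$, and differ from the $m_k(\psi_i\psi_j)$ by series of order at least $\hh^{1/3}-O(w)$. The latter entries have order at least $-O(w)$ and form a matrix of rank at most $\delta$. So each minor of size $2\delta$ is an element of $E$ of degree $O(\delta w^2)$ and of order at least $\delta(\hh^{1/3}-O(w))$. It must vanish.

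Thus there is a non-zero $Q_k\in E[X]$ of degree less than $2\delta$ with $\lambda_k(Q_kg)=0$ for $\deg g<N/2$. Consequently $\lambda_k$ agrees, in degrees less than $N/2$, with a linear form $\Lambda_k$ on $E[X]$ that kills the ideal $(Q_k)$.

The form $g\mapsto\Lambda_k(g\circ f)-\Lambda_{k+1}(g)$ vanishes in degrees less than $N/(2d)$, because $m_k(\psi_{di})=m_{k+1}(\psi_i)$. It also kills the ideal generated by $Q_{k+1}$ times the characteristic polynomial of $f$ on $E[X]/(Q_k)$. This generator has degree less than $4\delta$, so the form is zero. Hence $\Lambda_0(g\circ f^n)=\Lambda_0(g)$ for all $g$.

Let $(Q)$ be the largest ideal killed by $\Lambda_0$. By the invariance just proved, the kernel of the ring homomorphism $E[X]\to E[X]/(Q)$, $g\mapsto g\circ f^n$, is contained in $(Q)$. Comparing dimensions, it equals $(Q)$, and $f^n$ induces an automorphism of $E[X]/(Q)$. So the roots of $Q$ are periodic.

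They are also simple. Let $Y$ be a root of multiplicity $e$, let $f^l$ be an iterate of $f^n$ that fixes all the roots, and put $g=Q/(X-Y)$. Then $g\circ f^l\equiv(f^l)'(Y)^{e-1}g\bmod Q$, and $\Lambda_0(g)\ne0$ by the maximality of $(Q)$. So $(f^l)'(Y)^{e-1}=1$. Since $(f^l)'(Y)$ has negative order, $e=1$.

The roots of $Q$ have degree less than $2ad\delta$ over $\overline\Q(t^d)$, so their periods $j$ satisfy $d^j\le4ad\delta$. Hence $Q$ divides
\[
Q_*=\prod_{j\ge1,\ d^j\le4ad\delta}(f^j(X)-X),
\]
which has degree at most $8ad\delta$. For $i<\delta$ we get $\lambda_0(Q_*\psi_i)=0$. By \eqref{coeff}, the admissible series $m_0(Q_*\psi_i)$, of weight $O(w)$, has order at least $\hh^{1/3}-O(w)$. By Lemma~\ref{gap} its value vanishes. This says that, after setting $t=t_0$, the trace of $Q_*(x)\psi_i(x)$ from $K(x)$ to $K$ is zero for all $i<\delta$. The $\psi_i(x)$ form a basis of $K(x)$, so $Q_*(x)=0$.
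\end{proof}

\begin{proposition}\label{free}
There is a constant $M\ge1$ with the following property. Let $x\in K^{\ab}$ have preperiod $m$ and eventual period $n$, with $m+n=O(\log\hh)$. Then $m\le M$, and if $m=0$ then $n\le M$.
\end{proposition}

\begin{proof}
Let $G=\gal(K(x)/K)$, and let $Y_\gamma$ be the lift of $\gamma x$ for $\gamma\in G$. For $\sigma\in G$ and a polynomial $g$ in two variables, put $m_\sigma(g)=\sum_\gamma g(Y_\gamma,Y_{\gamma\sigma})$. On the products $\psi_i(X)\psi_j(X')$ with $i,j<d^{m+n}$, this gives admissible series of weight $w$ and length $e^w$, with $w=O(\log\hh)$. As before, Lemma~\ref{approx} yields a field $E$ and linear forms $\lambda_\sigma$.

For a root $Y$ of $Q=f^{m+n}-f^m$ put $q_Y=Q/(X-Y)$. The identity
\[
\frac{f^l(X)-f^l(Y)}{X-Y}=\prod_{j<l}\frac{f^j(X)^d-f^j(Y)^d}{f^j(X)-f^j(Y)}
\]
shows that $\|q_Y\|\le(d-1)(m+n)=-\ord q_Y(Y)$. The coefficients of $q_Y$ in the basis $(\psi_i)$ are integral over $\overline\Q[t]$, and their conjugates are coefficients of other $q_{Y'}$. By \eqref{coeff}, the algebraic functions
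\[
b_\sigma(Y,Y')=\frac{\lambda_\sigma\bigl(q_Y(X)q_{Y'}(X')\bigr)}{q_Y(Y)\,q_{Y'}(Y')}
\]
therefore have height $O(w^2)$. With $m_\sigma$ in place of $\lambda_\sigma$, this quotient is $1$ if $(Y,Y')$ belongs to $\mathcal X_\sigma=\{(Y_\gamma,Y_{\gamma\sigma}):\gamma\in G\}$, and $0$ otherwise. So $b_\sigma(Y,Y')$ differs from that number by a series of order at least $\hh^{1/3}-O(w)$.

The function $b_\sigma$ is equivariant for $\gal(\overline E/E)$. Hence all conjugates over $E$ of a value of $b_\sigma(b_\sigma-1)$ have order at least $\hh^{1/3}-O(w)$. Taking the norm to $E$ and comparing with the height, we see that this value is zero. Thus $b_\sigma$ is the indicator function of $\mathcal X_\sigma$, and $\mathcal X_\sigma$ is stable under $\gal(\overline E/E)$ for every $\sigma$. It follows that $\gal(\overline E/E)$ preserves $\mathcal X=\{Y_\gamma\}$, and that an element fixing one point of $\mathcal X$ fixes them all.

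The image of $\gal(\overline E/E)$ has index at most $ad$ in the Galois group over $\overline\Q(t^d)$ described above. If $m=0$ and $n\ge2$, call the cycles of length $n$ \emph{blocks}. If $m\ge2$, use that word for the sets $\mu_dY$ with $Y$ of preperiod $m$ and eventual period $n$. In both cases each block can be rotated by a Galois element that fixes all the other blocks pointwise.

We have $|\mathcal X|\ge d^n/(2ad)$ in the first case, and $|\mathcal X|\ge d^{m-1}/(ad)$ in the second. So if $n$, respectively $m$, exceeds a constant, $\mathcal X$ meets at least $ad+2$ blocks. Among the rotations of $ad+1$ of them, two lie in the same coset of the image of $\gal(\overline E/E)$. Their quotient moves a point of $\mathcal X$ and fixes another, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose first that $\hh$ exceeds a suitable constant. By Propositions~\ref{degreebound} and~\ref{period}, every abelian periodic point has period $O(\log\hh)$. By Proposition~\ref{free} its period is at most $M$. An abelian point of preperiod greater than $M$ would have an iterate of preperiod $M+1$, contradicting Proposition~\ref{free} again. So there are at most $\sum_{n\le M}d^{M+n}$ abelian preperiodic points.

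If $\hh$ is bounded, then $c$ lies in a finite set, by Northcott's theorem. By Proposition~\ref{degreebound} the abelian periodic points have bounded degree and bounded height, so they lie in a finite set independent of $K$. Lemma~\ref{bounded} bounds the number of abelian points in their backward orbits.
\end{proof}

\begin{remark}\label{limits}
The proof uses that, at the place $v$, all preperiodic points are given by power series with coefficients in one fixed number field. For a general polynomial of bad reduction the filled Julia set may contain discs, and the corresponding expansions involve algebraic numbers of unbounded degree. Lemma~\ref{gap} is then unavailable, and we do not know how to extend Theorem~\ref{B} to that case.
\end{remark}

\end{document}
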